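\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Local data for the magnetic Schr\"odinger equation]{Inverse problems for the nonlinear magnetic Schr\"odinger equation with coefficients unknown near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the time-dependent coefficients of a nonlinear magnetic Schr\"odinger equation, up to gauge, from measurements on an arbitrarily small part of the boundary. No coefficient is assumed known near the boundary. On a general domain with connected boundary we require only that the linear coefficients be Gevrey $2$ in time near the boundary, and the Dirichlet data may then be supported in the same small set. If the Dirichlet data are unrestricted, we also recover the terms $\overline u^{\beta}$, and on strictly convex domains no Gevrey condition is needed.
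\end{abstract}
\maketitle

\section{Introduction}
Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$, $n\ge2$, with smooth boundary. Write $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\p\Omega$. We consider
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
(i\p_t+\Delta_A+q)u&=&N(t,x,u,\overline u)&\text{in }Q,\\
u&=&f&\text{on }\Sigma,\\
u&=&0&\text{on }\{0\}\times\Omega.
\end{array}\right.
\end{equation}
Here $\Delta_A=(\nabla+iA)^2$, the potentials $A\in C^\infty(\overline Q;\R^n)$ and $q\in C^\infty(\overline Q;\R)$ are real, and
\[
N=\sum_{\sigma,\beta\ge0,\ \sigma+\beta\ge2}B_{\sigma\beta}(t,x)u^\sigma\overline u^{\beta},\qquad B_{\sigma\beta}\in C^\infty(\overline Q;\mathbb C).
\]
The sum may be infinite, provided $\|B_{\sigma\beta}\|_{C^k}\le C_k^{\sigma+\beta}$ for every $k$. The Gross--Pitaevskii equation corresponds to $N=B_{21}|u|^2u$.

Let $\Gamma\subset\p\Omega$ be open and nonempty, and let $\Sigma^\sharp=(0,T)\times\Gamma$. Denote by $\FF(\Gamma)$ the smooth functions on $\overline\Sigma$ supported in $(0,T]\times\Gamma$. With $\p_A=\nu\cdot(\nabla+iA)$ and $\nu$ the outer normal, the \emph{partial} Dirichlet-to-Neumann (DN) map is
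\[
\Lambda^\sharp f=\p_Au|_{\Sigma^\sharp},\qquad f\in\FF(\p\Omega)\text{ small}.
\]
The \emph{local} DN map $\Lambda^{\rm loc}$ is its restriction to $\FF(\Gamma)$. Two such maps are called equal if, for every admissible $f$, they agree on $\varepsilon f$ for all sufficiently small real $\varepsilon$.

We say that $(A_1,q_1,N_1)$ and $(A_2,q_2,N_2)$ are \emph{gauge equivalent through} $g\in C^\infty(\overline Q)$ if $|g|=1$ and
\begin{gather}
\nabla g=i(A_1-A_2)g,\qquad i\p_tg=(q_1-q_2)g,\label{gauge}\\
B_{2,\sigma\beta}=g^{1-\sigma+\beta}B_{1,\sigma\beta}\quad\text{for all }\sigma,\beta.\notag
\end{gather}
Then $u\mapsto gu$ maps solutions to solutions. It preserves $\Lambda^{\rm loc}$ if $g=1$ on $\Sigma^\sharp$, and $\Lambda^\sharp$ if $g=1$ on $\Sigma$. The inverse problem asks whether this is the only ambiguity.

With data on the whole boundary, time-dependent $A$ and $q$ were recovered by Eskin \cite{E08}, and stably by Kian and Soccorsi \cite{KS}. Nonlinear terms are accessible through linearization \cite{Is,KLU}; see \cite{LOSST} for source-to-solution data and \cite{KNV} for reconstruction. The map $\Lambda^\sharp$ with arbitrary $\Gamma$ was studied by Bellassoued and Ben Fraj \cite{BF} for the linear equation, and by Lai, Lu and Zhou \cite{LLZ} for a power nonlinearity.

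The closest result to ours is that of Lai, Uhlmann and Yan \cite[Theorem 1.1]{LUY}. They prove that $\Lambda^\sharp$ determines $A$, $q$ and a polynomial $N$ when $\Omega$ is simply connected and $\nabla\cdot A$ is given. They assume that $A=q=0$ near $\p\Omega$, that $N$ is known near $\p\Omega$, and that only terms with $\sigma\ge1$ occur. More recently, Kumar, Liu and Vashisth \cite{KLV} treated holomorphic nonlinearities, and Arrepu and Zhou \cite{AZ} treated coupled systems. All of these partial data results use Dirichlet data on the whole boundary and assume that the sought coefficients are known in a neighborhood of the whole boundary.

\subsection{Main results}
Let $\OO=\{x\in\overline\Omega:\operatorname{dist}(x,\p\Omega)<d_0\}$, where $d_0>0$ is arbitrarily small. We say that $(A,q)$ satisfies (G) if, for some $d_0$ and $C$,
\begin{equation}\tag{G}
|\p_t^k\p_x^\alpha A|+|\p_t^kq|\le C^{k+1}(k!)^2\quad\text{in }(0,T)\times\OO,\qquad k\ge0,\ |\alpha|\le1.
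\end{equation}
This is only a regularity condition in time. The class is not quasianalytic, and nothing beyond smoothness is asked of $N$, or of $(A,q)$ away from $\OO$. Throughout, $\Gamma$ is assumed to meet every component of $\p\Omega$. This is automatic when $\p\Omega$ is connected.

\begin{theorem}\label{thm1}
Let $(A_j,q_j)$ satisfy {\rm(G)} and let $B_{j,0\beta}=0$ for all $\beta$, $j=1,2$. Then $\Lambda_1^{\rm loc}=\Lambda_2^{\rm loc}$ if and only if the two sets of coefficients are gauge equivalent through some $g$ with $g=1$ on $\Sigma^\sharp$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $N_1,N_2$ be arbitrary, and suppose that either
\begin{itemize}
\item[(a)] $(A_1,q_1)$ and $(A_2,q_2)$ satisfy {\rm(G)}, or
\item[(b)] $\Omega$ is strictly convex, that is, convex with no line segment in $\p\Omega$.
\end{itemize}
Then $\Lambda_1^\sharp=\Lambda_2^\sharp$ if and only if the two sets of coefficients are gauge equivalent through some $g$ with $g=1$ on $\Sigma$.
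\end{theorem}

\begin{corollary}\label{cor}
In either theorem, suppose that the maps are equal, that $\nabla\cdot A_1=\nabla\cdot A_2$ in $Q$, and that $A_1=A_2$ on $\Sigma$. Then $A_1=A_2$, $q_1=q_2$ and $N_1=N_2$ in $Q$.
\end{corollary}

Potentials that vanish near $\p\Omega$ satisfy (G), so Corollary \ref{cor} contains \cite[Theorem 1.1]{LUY} under our standing assumption on $\Gamma$. (The unique continuation step of \cite{LUY} also has to reach all of $\OO$ from $\Gamma$.) Theorem \ref{thm1} removes all knowledge near the boundary and confines the Dirichlet data to $\Gamma$. Theorem \ref{thm2} removes the restriction $\sigma\ge1$, and in case (b) it holds for all smooth coefficients.

\begin{remark}\rm
The strongest conceivable statement is that $\Lambda^{\rm loc}$ determines all smooth coefficients on every domain. We neither prove nor disprove it. What remains open is to remove (G), outside case (b), and to recover $B_{0\beta}$ from local data. Our method cannot dispense with (G), because unique continuation for Schr\"odinger operators can fail with smooth complex time-dependent potentials \cite{LZ}.
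\end{remark}

The main idea is the following. The local data define unitary operators $W(t)$ that intertwine the two linear evolutions. We add a variable $s$ and apply $W(t)$ to solutions of
\[
(i\p_t+\Delta_A+q-\p_s^2)v=0.
\]
Under (G) this equation has solutions that travel with unit speed in $s$, and it has a sharp unique continuation property. Together these force $W(t)$ to be a multiplication operator near $\p\Omega$, and the multiplier is the gauge.

This use of finite speed against unique continuation comes from Belishev's boundary control method \cite{Be}, which Eskin \cite{E07} extended to wave equations with time-analytic coefficients. The added variable is akin to transmutation \cite{Mi}. Our unique continuation proof follows Tataru \cite{Ta} and H\"ormander \cite{Ho}. The class Gevrey $2$ is taken from Filippas, Laurent and L\'eautaud \cite{FLL}, who proved unique continuation in it for Schr\"odinger operators. For the nonlinear terms with local data we use a recurrence argument with traces, in the spirit of \cite{Ze}.

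\subsection{Outline}
Section \ref{sec2} treats the forward problem, unique continuation and controllability. Section \ref{sec3} constructs special solutions. The potentials are recovered in Section \ref{sec4} and the nonlinearity in Section \ref{sec5}. Appendix \ref{app} proves the unique continuation theorem.

\section{Preliminary results and the forward problem}\label{sec2}
\subsection{Notations}
We extend $A$ and $q$ smoothly to $[0,T]\times\R^n$, with bounded support, and write
\[
L=i\p_t+\Delta_A+q=i\p_t-H(t)=i\p_t+\Delta+\mathsf a\cdot\nabla+\mathsf c .
\]
The operator $H(t)$ is self-adjoint on $L^2(\Omega)$ with domain $\mathcal D=H^2\cap H^1_0$. The $L^2(\Omega)$ product is linear in its first argument, and Green's formula reads
\begin{equation}\label{green}
\ip{Lu}{v}-\ip{u}{Lv}=i\frac d{dt}\ip uv+\int_{\p\Omega}\big(\p_Au\,\overline v-u\,\overline{\p_Av}\big).
\end{equation}

We use Kato's theorem \cite[Chapter 5, Theorems 4.8 and 5.3]{Pa} in the following form. Let $R(t)$ be a smooth family of bounded operators, $F\in C^1([0,T];L^2)$ and $u_0\in\mathcal D$. Then $(L-R)u=F$, $u(0)=u_0$, has a unique solution in $C^1([0,T];L^2)\cap C([0,T];\mathcal D)$. By duality, weak solutions in $C([0,T];L^2)$ are unique too. For $R=0$ we obtain a unitary propagator $U(t,r)$. The forward solution operator and its adjoint, the backward one, are
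\[
SF(t)=-i\int_0^tU(t,r)F(r)\,dr,\qquad S^*F(t)=i\int_t^TU(t,r)F(r)\,dr.
\]

\subsection{Well-posedness}
Let $X^k$ consist of the $u\in\bigcap_{j\le k}C^j([0,T];H^{2k-2j}(\Omega))$ with $\p_t^ju(0)=0$ for $j\le k$. It is a Banach algebra when $2k>n/2$.

\begin{lemma}\label{reg}
The operator $S$ is bounded on $X^k$ for every $k\ge1$.
\end{lemma}
\begin{proof}
Let $F\in C^k([0,T];L^2)$ vanish at $t=0$ together with its derivatives of order less than $k$. We claim that $u=SF\in C^kL^2\cap C^{k-1}\mathcal D$. For $k=1$ this is Kato's theorem. Suppose it holds for $k$, and let $F$ satisfy the hypothesis for $k+1$. Then $y=\p_t^ku$ is a weak solution of
\[
Ly=kH'\p_t^{k-1}u+F_1,\qquad y(0)=0,\qquad F_1\in C^1L^2.
\]
The equation for $\p_t^{k-1}u$ gives $(H+i)\p_t^{k-1}u=iy+F_2$ with $F_2\in C^1L^2$. Hence $(L-R)y\in C^1L^2$ with $R=ikH'(H+i)^{-1}$, and Kato's theorem proves the claim.

For $F\in X^k$, apply elliptic regularity repeatedly to $\Delta\p_t^ju=\p_t^j(F-i\p_tu-\mathsf a\cdot\nabla u-\mathsf cu)$. This gives $u\in X^k$, and boundedness follows from the closed graph theorem.
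\end{proof}

Consequently each $f\in\FF(\p\Omega)$ has a unique \emph{forward solution} $u^f\in C^\infty(\overline Q)$, with $Lu^f=0$, $u^f|_\Sigma=f$ and $u^f(0)=0$. \emph{Backward solutions} are defined in the same way, with data vanishing near $t=T$ and $u(T)=0$. Such a solution is \emph{from $\Gamma$} if its Dirichlet data are supported in $[0,T]\times\Gamma$. If $\varphi$ is smooth and vanishes near $t=0$, then
\begin{equation}\label{split}
\varphi=u^f+SL\varphi\quad\text{in }Q,\qquad f=\varphi|_\Sigma.
\end{equation}

Fix $k$ with $2k>n/2+2$ and apply the implicit function theorem to $u=\varepsilon u^f+SN(u,\overline u)$ in $X^k$. For small real $\varepsilon$, problem \eqref{ibvp} with data $\varepsilon f$ has a unique small solution, and
\begin{equation}\label{series}
u=\varepsilon u^f+\sum_{m\ge2}\varepsilon^mu^{(m)}\quad\text{in }X^k .
\end{equation}
In particular, equality of the DN maps implies
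\begin{equation}\label{lin}
\p_{A_1}u_1^f=\p_{A_2}u_2^f\quad\text{on }\Sigma^\sharp
\end{equation}
for all admissible $f$.

\subsection{Unique continuation and controllability}
The next result is proved in Appendix \ref{app}.

\begin{prop}\label{ucp}
Let $\mathcal V\subset\R^n$ be open, and let the bounds in {\rm(G)} hold for $x\in\mathcal V\cap\overline\Omega$. Suppose that $v\in L^2_{\rm loc}((0,T)\times(-s_0,s_0)\times\mathcal V)$ solves $(L-\p_s^2)v=0$ and vanishes outside $\overline\Omega$. Let $[z,x]\subset\mathcal V$ be a segment with $|x-z|<s_0$. If $v=0$ in a fixed neighborhood of $z$ for all $t$ and $s$, then $v=0$ near $(0,T)\times\{0\}\times\{x\}$.
\end{prop}

In particular, let $v$ be independent of $s$ and let $\mathcal V$ be connected. If $v$ vanishes for all $t$ in a nonempty open subset of $\mathcal V$, then $v=0$. This special case is due to \cite{FLL}.

The following estimate does not need (G). Its weight is of the type used in \cite{BP}.

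\begin{prop}\label{carl}
Let $D\supset\overline\Omega$ be a ball and let $J'\Subset J\Subset(0,T)$ be intervals. There is $C$ such that
\[
(1+\rho)\|e^{\rho\omega\cdot x+\lambda t}u\|_{L^2(J'\times D)}\le C\|e^{\rho\omega\cdot x+\lambda t}Lu\|_{L^2(J\times D)}
\]
for all $\rho\ge0$, $|\omega|=1$, $\lambda\in\R$, and all $u\in L^2((0,T)\times D)$ with $Lu\in L^2$ that vanish for $x$ outside a compact subset of $D$.
\end{prop}
\begin{proof}
The second order part of $L$ has constant coefficients, so by Friedrichs' lemma we may take $u$ smooth. Let $J=(t_1,t_2)$ and $\mu(t)=\mu_0/((t-t_1)(t_2-t))$. Choose $y$, and $R$ independent of $\omega$, so that $(x-y)\cdot\omega\ge1$ and $|x-y|^2\le R^2-1$ in $D$. Set
\[
\phi=\rho\omega\cdot x+\lambda t+\tfrac12\mu(t)(|x-y|^2-R^2),\qquad w=e^\phi u.
\]
Then $e^\phi(i\p_t+\Delta)e^{-\phi}=P_++P_-$, where $P_+=i\p_t+\Delta+|\nabla\phi|^2$ is symmetric and $P_-=-i\phi_t-2\nabla\phi\cdot\nabla-\Delta\phi$ is skew. A computation gives
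\[
[P_+,P_-]=-4\mu\Delta+4\mu|\nabla\phi|^2+\phi_{tt}-2i(2\nabla\phi_t\cdot\nabla+\Delta\phi_t).
\]
We have $|\nabla\phi|\ge\rho+\mu$, $|\mu'|\le C\mu^2/\mu_0$ and $|\mu''|\le C\mu^3/\mu_0^2$. For large $\mu_0$, therefore,
\[
\int_{J\times D}\mu\big(|\nabla w|^2+|\nabla\phi|^2|w|^2\big)\le\int_{J\times D}([P_+,P_-]w)\overline w\le\|e^\phi(i\p_t+\Delta)u\|^2 .
\]
Also $e^\phi|\mathsf a\cdot\nabla u+\mathsf cu|\le C(|\nabla w|+|\nabla\phi||w|)$, which is absorbed for large $\mu_0$. Finally, $\phi-\rho\omega\cdot x-\lambda t$ is negative on $J\times D$ and bounded on $J'\times D$.
\end{proof}

\begin{lemma}\label{control}
Assume {\rm(G)} and let $t_0\in(0,T)$. The states $u^f(t_0)$ with $f\in C_c^\infty((0,t_0)\times\Gamma)$ are dense in $L^2(\Omega)$. So are the states at time $t_0$ of backward solutions from $\Gamma$.
\end{lemma}
\begin{proof}
Let $z_0$ be orthogonal to these states, and extend $z=U(t,t_0)z_0$ by zero outside $\Omega$. Let $\varphi$ be a test function on $(0,t_0)\times(\R^n\setminus(\p\Omega\setminus\Gamma))$. Evaluating \eqref{split} at $t_0$ and pairing with $z_0$ gives $\int_0^{t_0}\ip{L\varphi}{z}\,dt=0$. Thus $Lz=0$ across $\Gamma$, and Proposition \ref{ucp} on $(0,t_0)$ gives $z=0$ in $\OO$. Hence $Lz=0$ in $(0,t_0)\times\R^n$, and $z=0$ by Proposition \ref{carl}. The backward case is symmetric.
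\end{proof}

\section{Geometric optics solutions}\label{sec3}
\subsection{Wave packets}
These are the high velocity states familiar from scattering theory \cite{EW}. Fix $t_0\in(0,T)$, $\theta\in\R^n\setminus\{0\}$ and $\varphi\in C_c^\infty(\R^n)$. For small $h>0$ write $t=t_0+hb$, and set
\begin{equation}\label{packet}
w=e^{i\frac{\theta\cdot x}{2h}-i\frac{|\theta|^2(t-t_0)}{4h^2}}a(b,x),\qquad
a(b,x)=\varphi(x-b\theta)\exp\Big(-i\int_{[x-b\theta,x]}A(t_0)\Big).
\end{equation}
The last integral is the line integral of the one-form $A(t_0)$.

\begin{lemma}\label{pk}
{\rm(i)} If $\supp\varphi+b'\theta\subset\Omega$ for all $b'$ between $0$ and $b$, then $U(t,t_0)w(t_0)=w(t)+O(h)$ in $L^2(\Omega)$, locally uniformly in $b$ and $\theta$.

{\rm(ii)} The forward solution $u$ with data $w|_\Sigma$ satisfies $\|u-w\|_{L^2(\Omega)}=O(h)$ and $\|u-w\|_{H^1(\Omega)}=O(h^{-1/2})$, uniformly in $t$. The same holds for the backward solution.
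\end{lemma}
\begin{proof}
We have $(\p_b+\theta\cdot(\nabla+iA(t_0)))a=0$ and $A(t)-A(t_0)=O(h)$ for bounded $b$. Hence $Lw=O(1)$ and $\p_tLw=O(h^{-2})$. Moreover $w|_Q$ is supported in $|t-t_0|\le Ch$. Duhamel's formula gives (i) and the $L^2$ bound in (ii). Lemma \ref{reg} with $k=1$, whose proof uses only $\|F\|_{C^1L^2}$, gives $\|u-w\|_{H^2}=O(h^{-2})$. Interpolation finishes the proof.
\end{proof}

\subsection{Solutions with complex phases}
We adapt the solutions of \cite{SU}. For $k\in\R^n$ and $\rho\ge1$ let
\[
\zeta_\pm=\tfrac k2\pm\rho(e_1+ie_2),\qquad E_\pm=e^{i(\zeta_\pm\cdot x-(\zeta_\pm\cdot\zeta_\pm)t)},\qquad\text{so that}\quad E_+E_-=e^{ik\cdot x-i|k|^2t/2}.
\]
Using the Cauchy transform in $(x_1,x_2)$, choose a smooth $\Theta$ with $(e_1+ie_2)\cdot(\nabla\Theta+iA)=0$.

\begin{lemma}\label{cgo}
For $\vartheta\in C_c^\infty(0,T)$ there are solutions $v_\pm=E_\pm(\vartheta e^\Theta+r_\pm)$ of $Lv_\pm=0$ in $(0,T)\times D$ that vanish near $t=0$ and $t=T$ and satisfy $\|r_\pm\|_{L^2}=O(\rho^{-1})$.
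\end{lemma}
\begin{proof}
Take $\supp\vartheta\subset J'\Subset J\Subset(0,T)$ and put $G=L(E_\pm\vartheta e^\Theta)$. Then $G/E_\pm=(L+ik\cdot(\nabla+iA))(\vartheta e^\Theta)=O(1)$. The modulus $|E_\pm|$ is a weight allowed in Proposition \ref{carl}. Thus, for test functions $u$ on $(0,T)\times D$,
\[
\Big|\int G\overline u\Big|\le C\rho^{-1}\big\||E_\pm|Lu\big\|_{L^2(J\times D)}.
\]
The Hahn--Banach theorem gives $r_\pm\in L^2(J\times D)$ of norm $O(\rho^{-1})$ with $\int E_\pm r_\pm\overline{Lu}=-\int G\overline u$. Extend $r_\pm$ by zero in $t$.
\end{proof}

\section{Recovery of the magnetic and electric potentials}\label{sec4}
Write $\widetilde A=A_1-A_2$. Our first goal is the following result on the linear equation.

\begin{theorem}\label{linthm}
Let $(A_j,q_j)$ satisfy {\rm(G)}. If \eqref{lin} holds for all $f\in\FF(\Gamma)$, then \eqref{gauge} has a unimodular solution $g\in C^\infty(\overline Q)$ with $g=1$ on $\Sigma^\sharp$. If \eqref{lin} holds for all $f\in\FF(\p\Omega)$, then $g=1$ on $\Sigma$.
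\end{theorem}

\subsection{An integral identity}
Integrate \eqref{green} over $(0,t)$ and use \eqref{lin}. This shows that $\ip{u_j^f(t)}{u_j^{f'}(t)}$ does not depend on $j$ when $f,f'\in\FF(\Gamma)$. By Lemma \ref{control}, the rule
\[
W(t)u_1^f(t)=u_2^f(t),\qquad f\in\FF(\Gamma),
\]
defines a unitary operator on $L^2(\Omega)$ for each $t\in(0,T)$. If $f$ is supported before time $r<t$, then $u_j^f(t)=U_j(t,r)u_j^f(r)$. Using Lemma \ref{control} again, we get
\begin{equation}\label{inter}
W(t)U_1(t,r)=U_2(t,r)W(r).
\end{equation}
In particular $W$ is strongly continuous. Exchanging the indices $1$ and $2$ replaces $W$ by $W^*$.

\begin{lemma}\label{star}
Let $v\in C^1((0,T);L^2)\cap C((0,T);\mathcal D)$. Let $\varphi\in C^\infty(\overline Q)$ vanish near $t=0$ and $t=T$, with $f=\varphi|_\Sigma\in\FF(\Gamma)$. Then
\begin{equation}\label{id}
\int_0^T\big(\ip{WL_1v}{\varphi}-\ip{Wv}{L_2\varphi}\big)\,dt=\int_\Sigma\p_\nu v\,\overline f .
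\end{equation}
\end{lemma}
\begin{proof}
The function $y=\varphi-u_2^f$ takes values in $\mathcal D$, and $L_2y=L_2\varphi$. By \eqref{inter},
\[
i\tfrac d{dt}\ip{Wv}{y}=\ip{WL_1v}{y}-\ip{Wv}{L_2\varphi}.
\]
Since $\ip{Wv}{u_2^f}=\ip{v}{u_1^f}$, formula \eqref{green} gives
\[
i\tfrac d{dt}\ip{Wv}{u_2^f}=\ip{WL_1v}{u_2^f}-\int_{\p\Omega}\p_\nu v\,\overline f.
\]
Add the two identities and integrate in $t$.
\end{proof}

\subsection{Recovery near the boundary}
\begin{lemma}\label{wave}
Assume {\rm(G)}. There is $s_*>0$ with the following property. Let $0<s_0\le s_*$, let $\overline\Omega\cap\overline{B(y,\delta+s_0)}\subset\OO$, and let $\varphi\in C_c^\infty(\Omega\cap B(y,\delta))$. Then there is a solution $v(t,s,x)$ of
\[
(L-\p_s^2)v=0\quad\text{for }|s|<s_0,\qquad v|_{s=0}=\varphi,
\]
which vanishes for $|x-y|>\delta+|s|$. All $\p_t^kv$ are continuous in $(t,s)$ with values in $H^1_0(\Omega)$.
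\end{lemma}
\begin{proof}
Let $\Delta$ be the Dirichlet Laplacian and $K(s)=\sin(s\sqrt{-\Delta})/\sqrt{-\Delta}$. We solve
\[
v(s)=\cos(s\sqrt{-\Delta})\varphi+\int_0^sK(s-s')(i\p_t+\mathsf a\cdot\nabla+\mathsf c)v(s')\,ds'
\]
among functions with the stated support. This support is preserved, by finite speed of propagation for the wave equation, so only the coefficients in $\OO$ enter. On such functions, (G) gives
\[
\|(\p_t^j\mathsf a)\cdot\nabla u+(\p_t^j\mathsf c)u\|\le C_0^{j+1}(j!)^2\|\nabla u\|.
\]
We also have $\|\nabla K(s)u\|\le|s|\|\nabla u\|$ and $\|\nabla K(s)u\|\le\|u\|$. Choose $\ell>0$ with $C_0\ell^2\le\frac12$, put $s_*=\ell/4$, and use the norm
\[
\sup_{k,t,s}\frac{\|\nabla\p_t^kv(t,s)\|}{Y_k(|s|)},\qquad Y_k(s)=\frac{e^{8C_0s}(2k)!}{(\ell-2s)^{2k+1}}.
\]
Direct integration gives $\int_0^s(s-s')Y_{k+1}\,ds'\le Y_k(s)/4$ and $\int_0^sY_k\,ds'\le Y_k(s)/(8C_0)$. Since $\binom kj(j!)^2(2k-2j)!\le(2k)!$, we also have
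\[
\sum_{j=0}^k\binom kjC_0^{j+1}(j!)^2Y_{k-j}\le C_0\sum_{j\ge0}(C_0\ell^2)^jY_k\le2C_0Y_k.
\]
So the integral operator has norm at most $1/2$, and the Neumann series converges.
\end{proof}

\begin{prop}\label{collar}
There is a unimodular $g\in C^\infty([0,T]\times\OO)$ that satisfies \eqref{gauge} there, equals $1$ on $\Sigma^\sharp$, and is such that $1_\OO W(t)=W(t)1_\OO=g(t)1_\OO$.
\end{prop}
\begin{proof}
Let $V$ be the union of all open sets $B\subset\OO\cap\Omega$ such that $1_BW(t)1_B$ is multiplication by a unimodular function $g(t)$ for every $t$. Since $W$ is unitary, $1_VW=W1_V=g1_V$. Let either $x_0\in\Gamma$ or $x_0\in\overline V\cap\OO\cap\Omega$. Put $B=\Omega\cap B(x_0,\epsilon)$ with $\epsilon$ sufficiently small. We show that $B\subset V$.

\textbf{Step 1: $W$ is local in $B$.} Let $x\ne y$ be points of $B$. After possibly exchanging them, we choose $z$ with $|x-z|<|y-z|$ as follows.
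\begin{itemize}
\item If $x_0\in\Gamma$, arrange that $\operatorname{dist}(x,\p\Omega)\le\operatorname{dist}(y,\p\Omega)$, and let $z\in\Gamma$ be the boundary point nearest to $x$. Equality $|x-z|=|y-z|$ would force $y=x$.
\item Otherwise, take any $z\in V\cap B$ that is not equidistant from $x$ and $y$.
\end{itemize}
Choose $s_0$ and $\delta$ with $|x-z|<s_0<s_0+\delta<|y-z|$. Given $\varphi\in C_c^\infty(\Omega\cap B(y,\delta))$, let $v$ be the solution for $L_1$ from Lemma \ref{wave}. It vanishes near $z$ for all $t$ and all $|s|<s_0$. Extend $\widetilde v=W(t)v$ by zero outside $\Omega$.

For $\kappa\in C_c^\infty(-s_0,s_0)$ we have $L_1\int\kappa v\,ds=\int\kappa''v\,ds$. By elliptic regularity, $\int\kappa v\,ds$ is therefore admissible in Lemma \ref{star}, and \eqref{id} yields
\[
(L_2-\p_s^2)\widetilde v=0\quad\text{in }\Omega.
\]
If $z\in\Gamma$, this equation also holds in a full neighborhood of $z$, because $\p_\nu v=0$ there. In that case we move $z$ slightly outside $\overline\Omega$ along the normal. If $z\in V$, then $\widetilde v=gv=0$ near $z$. In both cases Proposition \ref{ucp} applies to the segments $[z,x']$ with $x'$ close to $x$. At $s=0$ it shows that $W(t)\varphi=0$ in a neighborhood of $x$ that does not depend on $\varphi$.

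The same argument applies to $W^*$. Hence the kernel of $W(t)$ vanishes near both $(x,y)$ and $(y,x)$. A bounded operator on $L^2(B)$ with kernel supported on the diagonal is a multiplication operator. So $1_BW(t)1_B=g(t)$ for some $g$ with $|g|\le1$.

\textbf{Step 2: the multiplier is a gauge.} By \eqref{id}, $L_2(gv)=gL_1v$ in distributions for all $v\in C_c^\infty((0,T)\times B)$. The coefficient of $\nabla v$ gives the first equation of \eqref{gauge}, and then the coefficient of $v$ gives the second. Hence $g$ is smooth on $[0,T]\times\overline B$ and $|g|$ is constant.

If $x_0\in\overline V\cap\Omega$, this constant is $1$. If $x_0\in\Gamma$, use \eqref{id} with smooth $v,\varphi$ supported in $\overline\Omega\cap B(x_0,\epsilon)$ and $v|_\Sigma=0$. By \eqref{green} its left side equals $\int_\Sigma g\,\p_\nu v\,\overline f$. So $g=1$ on $\Gamma$ near $x_0$, and again $|g|=1$. Thus $B\subset V$.

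We have shown that $V$ is open and closed in $\OO\cap\Omega$ and meets every component. Hence $V=\OO\cap\Omega$. Smoothness of $g$ up to $\p\Omega$ follows from \eqref{gauge}.
\end{proof}

\subsection{Proof of Theorem \ref{linthm}}
Fix $t_0$, and let $[x,y]\subset\Omega$ be a segment with endpoints in $\OO$. Apply \eqref{inter}, with $r=t_0$ and $t=t_0+h$, to a packet with $\theta=y-x$ and $\varphi$ supported close to $x$. Lemma \ref{pk}(i) and Proposition \ref{collar} give, as $h\to0$,
\begin{equation}\label{hol}
g(y)=g(x)\exp\Big(i\int_{[x,y]}\widetilde A\Big)\quad\text{at time }t_0.
\end{equation}

Let $F=d\widetilde A$, with $d$ taken in $x$. It vanishes in $\OO$, and we extend it by zero. Differentiate \eqref{hol} under translation of the segment in a direction $\eta$, and use $\nabla g=i\widetilde Ag$ at the endpoints. This gives $\int_{[x,y]}F(\eta,\cdot)=0$. On any line, the part lying in $\Omega\setminus\OO$ is covered by finitely many disjoint segments of this kind. So $F(\eta,\theta)$ integrates to zero over every line with direction $\theta$. Thus $\widehat F(k)(\eta,\theta)=0$ for all $\eta$ and all $\theta\perp k$, and antisymmetry gives $F=0$.

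For $x\in\Omega$ and $|\theta|=1$, choose $y=x-r\theta\in\OO$ with $r\ge0$ and $[y,x]\subset\Omega$. Consider $g(y)\exp(i\int_{[y,x]}\widetilde A)$. By \eqref{hol} it does not depend on $r$. By Stokes' theorem it does not change under small variations of $y$. Since the sphere is connected, it does not depend on $\theta$ either. This formula extends $g$ to a unimodular function in $C^\infty(\overline Q)$ with $\nabla g=i\widetilde Ag$.

The operator $gL_1\overline g$ has magnetic potential $A_2$ and electric potential $q_1'=q_1-i\overline g\p_tg$, and $q_1'=q_2$ in $\OO$. Its propagator $U_1'$ satisfies $1_\OO(U_1'-U_2)1_\OO=0$ by \eqref{inter}. Duhamel's formula gives, for $\phi,\phi'$ supported in $\OO$,
\[
\int_{t_0}^{t}\ip{(q_1'-q_2)U_1'(r,t_0)\phi}{U_2(r,t)\phi'}\,dr=0 .
\]
Take $t=t_0+h$, $\phi=w(t_0)$ and $\phi'=w(t)$, where $w$ is a packet along $[x,y]$ as above. Divide by $h$, let $h\to0$, and then let $|\varphi|^2$ concentrate at $x$. We find that $(q_1'-q_2)(t_0)$ integrates to zero over $[x,y]$. Its X-ray transform therefore vanishes, so $q_1'=q_2$. This proves \eqref{gauge}.

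Finally, suppose that \eqref{lin} holds for all $f\in\FF(\p\Omega)$. Since $gu_1^f=u_2^{gf}$, the solution $u_2^{(g-1)f}$ has zero Cauchy data on $\Sigma^\sharp$. Extend it by zero across $\Gamma$. Proposition \ref{ucp} shows that it vanishes in $\OO$. Hence $(g-1)f=0$ for every $f$, and $g=1$ on $\Sigma$. \qed

\subsection{Strictly convex domains}
\begin{theorem}\label{convex}
Let $\Omega$ be strictly convex, and let \eqref{lin} hold for all $f\in\FF(\p\Omega)$. Then \eqref{gauge} has a unimodular solution $g\in C^\infty(\overline Q)$ with $g=1$ on $\Sigma$.
\end{theorem}
\begin{proof}
\textbf{Step 1: chords ending in $\Gamma$.} Let $u=u_1^f$, and let $v$ be a backward solution from $\Gamma$ for $L_2$. Applying \eqref{green} to $u_1^f-u_2^f$ and $v$ gives
\begin{equation}\label{cid}
\int_Q(L_2-L_1)u\,\overline v=-i\int_\Sigma\nu\cdot\widetilde A\,u\overline v .
\end{equation}
Fix $t_0$, $x_0\in\Omega$ and a unit vector $\theta$ such that the line $x_0+b\theta$ crosses $\p\Omega$ at $b_-<0<b_+$, with $x_0+b_+\theta\in\Gamma$. Both crossings are transversal. Let $w_j$ be the packet \eqref{packet} for $A_j$, with $\varphi\in C_c^\infty(B(x_0,\delta))$ and $\|\varphi\|_{L^2}=1$. For small $\delta$, its trace on $\Sigma$ consists of two pieces, supported in $|b-b_\pm|\le C\delta$. The later piece is supported in $\Sigma^\sharp$.

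Take $f=w_1|_\Sigma$, and let $v$ have as data the later piece of $w_2|_\Sigma$. Then $u=0$ for $b<b_--C\delta$ and $v=0$ for $b>b_++C\delta$. As in Lemma \ref{pk}, $v=w_2+O(h)$ in $L^2$ for $b\ge b_-+C\delta$. At earlier times $\|v\|_{L^2}\le1+O(h)$, by unitarity. Moreover
\[
(L_2-L_1)u=h^{-1}\theta\cdot\widetilde A\,w_1+O(h^{-1/2})\quad\text{in }L^2(\Omega).
\]
The right side of \eqref{cid} is $O(h)$. Since $dt=h\,db$, the layers $|b-b_\pm|\le C\delta$ contribute $O(\delta)$ to the left side as $h\to0$. Letting $h\to0$ and then $\delta\to0$, we obtain
\[
\int_{b_-}^{b_+}\theta\cdot\widetilde A(t_0,x_0+b\theta)\exp\Big(-i\int_{[x_0,x_0+b\theta]}\widetilde A(t_0)\Big)db=0 .
\]
The integrand is an exact derivative, so the integral of $\widetilde A(t_0)$ over the chord lies in $2\pi\mathbb Z$. If $\widetilde A=0$, divide \eqref{cid} by $h$ first. The same limits then show that $(q_1-q_2)(t_0)$ integrates to zero over the chord.

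\textbf{Step 2: all chords.} We argue as for the divergent beam transform \cite{HSSW}. As $y\notin\overline\Omega$ tends to a point $y_0\in\Gamma$, the part of $\p\Omega$ visible from $y$ shrinks to $y_0$, by strict convexity. So there is a ball $B$ outside $\overline\Omega$ such that every ray from $B$ meeting $\Omega$ enters through $\Gamma$. For $y\notin\overline\Omega$ let
\[
I(y,\theta)=\int_0^\infty\theta\cdot(1_\Omega\widetilde A)(t_0,y+r\theta)\,dr.
\]
This is continuous in $\theta$ and vanishes for some $\theta$. For $y\in B$ it takes values in $2\pi\mathbb Z$, so it is zero. For a polynomial $P$,
\[
\int_{|\theta|=1}I(y,\theta)P(\theta)\,d\theta=\int_\Omega\widetilde A(t_0,x)\cdot\frac{x-y}{|x-y|^n}\,P\Big(\frac{x-y}{|x-y|}\Big)dx
\]
is real analytic in $y$ on the connected set $\R^n\setminus\overline\Omega$. Hence $I\equiv0$.

It follows that the Fourier transform of $1_\Omega\widetilde A(t_0)$ at $k$ is parallel to $k$. So $1_\Omega\widetilde A=\nabla\phi$, with $\phi$ Lipschitz in $x$ and zero outside $\Omega$. Since $\phi(t,x)=\int_{[y_0,x]}\widetilde A(t)$, it is smooth on $\overline Q$. The gauge $g=e^{i\phi}$ equals $1$ on $\Sigma$ and reduces us to the case $\widetilde A=0$. The same analyticity argument then shows that the X-ray transform of $1_\Omega(q_1-q_2)(t_0)$ vanishes, so $q_1=q_2$.
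\end{proof}

\section{Recovery of the nonlinear coefficients}\label{sec5}
After the gauge transformation of Section \ref{sec4}, we may assume that $L_1=L_2=L$. Put $\widetilde B_{\sigma\beta}=B_{1,\sigma\beta}-B_{2,\sigma\beta}$. We argue by induction on $m\ge2$, assuming that $\widetilde B_{\sigma\beta}=0$ for $\sigma+\beta<m$.

In \eqref{series} the terms of order less than $m$ are then the same for both equations. The difference $w=u_1^{(m)}-u_2^{(m)}$ solves
\[
Lw=\sum_{\sigma+\beta=m}\widetilde B_{\sigma\beta}(u^f)^\sigma(\overline{u^f})^\beta,\qquad w(0)=0,\quad w|_\Sigma=0,\quad\p_Aw|_{\Sigma^\sharp}=0 .
\]
Pair this equation with a backward solution $v_0$ from $\Gamma$. Take $u^f=\sum_{j=1}^mc_jv_j$ and extract the coefficient of $c_1\cdots c_\sigma\overline c_{\sigma+1}\cdots\overline c_m$. For each $\sigma+\beta=m$ separately, we get
\begin{equation}\label{nid}
\int_Q\widetilde B_{\sigma\beta}\,v_1\cdots v_\sigma\,\overline v_{\sigma+1}\cdots\overline v_m\,\overline v_0=0 .
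\end{equation}
Here $v_1,\dots,v_m$ are arbitrary forward solutions in Theorem \ref{thm2}, and forward solutions from $\Gamma$ in Theorem \ref{thm1}.

\subsection{Unrestricted Dirichlet data}
\begin{lemma}\label{dens}
Let $F\in C^\infty(\overline Q)$. Suppose that $\int_QFv_1\overline v_2=0$ for all forward solutions $v_1,v_2$, or that $\int_QFv_1v_2=0$ for all of them. Then $F=0$.
\end{lemma}
\begin{proof}
In the first case let $v_1=v_2$ be the solution of Lemma \ref{pk}(ii). Then
\[
0=\int_QF|v_1|^2=h\int_\R\int_\Omega F(t_0,x)|\varphi(x-b\theta)|^2\,dx\,db+O(h^2).
\]
So the X-ray transform of $1_\Omega F(t_0)$ vanishes, and $F=0$.

For the second case, suppose first that $G\in L^2(Q)$ satisfies $\int_QGu^f=0$ for all $f$. By \eqref{split}, the extension $z$ of $S^*\overline G$ by zero solves $Lz=1_Q\overline G$ in $(0,T)\times\R^n$. Let $v$ be one of the solutions of Lemma \ref{cgo}, and let $z_\epsilon$ be a mollification of $z$. Friedrichs' lemma gives
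\[
\int_QGv=\lim_{\epsilon\to0}\int v\,\overline{Lz_\epsilon}=0 .
\]
Applying this to each factor in turn, we get $\int_QFv_+v_-=0$. As $\rho\to\infty$ this becomes
\[
\int_QF\vartheta^2e^{2\Theta}e^{ik\cdot x-i|k|^2t/2}=0
\]
for all $\vartheta$ and $k$. Hence $F=0$.
\end{proof}

\begin{prop}\label{nl2}
In the setting of Theorem \ref{thm2}, the identity \eqref{nid} implies $\widetilde B_{\sigma\beta}=0$.
\end{prop}
\begin{proof}
Apply Lemma \ref{dens} to the factors $v_1$ and $v_2$, after conjugating \eqref{nid} if $\sigma=0$. This gives $|\widetilde B_{\sigma\beta}|\,|v_3\cdots v_mv_0|=0$ in $Q$. No nonempty open subset of $Q$ is a common zero set of all forward solutions, by Lemma \ref{pk}(ii). The same is true of backward solutions from $\Gamma$. This follows from Lemma \ref{control} in case (a), and from Step 1 in the proof of Theorem \ref{convex} in case (b). Removing the factors one at a time gives the claim.
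\end{proof}

\subsection{Local data}
Now waves can neither be launched nor absorbed outside $\Gamma$. We use instead the fact that they return to where they started.

\begin{prop}\label{nl1}
Assume {\rm(G)} and $\sigma\ge1$. If \eqref{nid} holds for all solutions from $\Gamma$, then $\widetilde B_{\sigma\beta}=0$.
\end{prop}
\begin{proof}
Write $B=\widetilde B_{\sigma\beta}$. On each component of $\p\Omega$, push the boundary outward in a small part of $\Gamma$. This gives a smooth domain $\Omega'\supset\Omega$ with $\p\Omega\cap\Omega'\Subset\Gamma$. Let $\Omega_e=\Omega'\setminus\overline\Omega$ and $\OO'=\Omega'\setminus(\Omega\setminus\OO)$. Extending $A$ and $q$ by Seeley's linear extension operator in $x$, we keep the bounds (G) in $\OO'$. In this proof, $H$, $U$ and $S$ refer to $\Omega'$.

Let $K$ be the closure of $\{x\in\Omega:B(t,x)\ne0\text{ for some }t\}$. Let $V$ be the union of the components of $\OO'\setminus K$ that meet $\Omega_e$. We claim that
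\begin{equation}\label{claim}
B(t_0,x_0)=0\quad\text{whenever }x_0\in\Omega,\ y_0\in V\text{ and }[x_0,y_0]\subset\Omega'.
\end{equation}
The claim implies that $V$ is closed in $\OO'$, so that $V=\OO'$. Every point of $\Omega$ is joined to $\OO$ by a segment in $\Omega$, so the claim then gives $B=0$.

To prove it, we may assume $x_0\ne y_0$. Fix $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ near $y_0$.

\textbf{Step 1: sources in $V$.} Let $F$ be the product of $B$ and the factors involving $v_2,\dots,v_m$ in \eqref{nid}, extended by zero to $\Omega'$. For $G,G'\in C_c^\infty((0,T)\times\Omega_e)$, the restrictions of $SG$ and $S^*G'$ to $Q$ are solutions from $\Gamma$. Hence
\[
\int F\,SG\,\overline{S^*G'}=0.
\]
So $S(F\,SG)$ vanishes in $\Omega_e$. It solves the homogeneous equation in $V$, and therefore vanishes in $V$ by Proposition \ref{ucp}. Thus the identity holds for all $G'\in L^2((0,T)\times V)$. The same argument then frees $G$. Concentrating $G$ at time $t_0$ and $G'$ at time $t>t_0$ gives
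\begin{equation}\label{prop}
\chi\int_{t_0}^tU(t,r)F(r)U(r,t_0)\,dr\,\chi=0 .
\end{equation}

\textbf{Step 2: high energies.} Let $H=H(t_0)$ and $Z_b=e^{-ihbH}$. Let $\Pi$ be the spectral projection of $H$ on $(-\infty,h^{-2}]$. For bounded $b$ and $b'$, Duhamel's formula gives $U(t_0+hb,t_0+hb')-Z_{b-b'}=O(h^2)$ from $H^1_0$ to $L^2$. Also $\chi\Pi=O(h^{-1})$ from $L^2$ to $H^1_0$. With $F_0=F(t_0)$, it follows from \eqref{prop} that, for each $a>0$,
\begin{equation}\label{frozen}
\Big\|\Pi\chi\int_0^aZ_{a-b}F_0Z_b\,db\,\chi\Pi\Big\|=O(h).
\end{equation}
We need three further facts.
\begin{itemize}
\item[(i)] The rank $d_h$ of $\Pi$ satisfies $d_h\sim ch^{-n}$, by Weyl's law. Its kernel satisfies $\Pi(x,x)\le Ch^{-n}$, by $\Pi\le e^{1-h^2H}$ and the diamagnetic inequality.
\item[(ii)] $\|[H,\chi]\Pi\|=O(h^{-1})$. Hence $b\mapsto Z_{-b}\Pi\chi\Pi Z_b$ is Lipschitz, uniformly in $h$.
\item[(iii)] $\|(1-\Pi)\chi\Pi\|_{\rm HS}^2=o(d_h)$. Indeed, let $e$ be a normalized eigenfunction with eigenvalue at most $(1-\eta)h^{-2}$. Then $\|(1-\Pi)\chi e\|=O(h/\eta)$ by (ii). The remaining eigenvalues form a proportion $O(\eta)+o(1)$ of the total.
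\end{itemize}

Let $h\to0$ along a sequence and fix a free ultrafilter. Consider bounded families $X_h$ of operators on $\operatorname{ran}\Pi$, with the trace $\tr X=\lim d_h^{-1}\operatorname{Tr}X_h$ along the ultrafilter. Modulo the families with $\tr X^*X=0$, they form a von Neumann algebra $\mathcal M$ with faithful normal trace $\tr$, the tracial ultraproduct \cite[Section 5.4]{AP}. Its unit ball is complete for the norm $\|X\|_2=(\tr X^*X)^{1/2}$.

The maps $\alpha_b(X)=Z_{-b}XZ_b$ form a group of automorphisms preserving the trace. Write $[F]$ for the class of $\Pi F\Pi$, and set $c_b=\alpha_b[\chi]\ge0$. Multiply the operator in \eqref{frozen} by $Z_{-a}$ and take the trace. By (iii) we may insert $\Pi$ next to each $\chi$, and by (ii) the limit commutes with the integral. We obtain
\begin{equation}\label{trid}
\int_0^a\tr\big(c_{a-b}[F_0]c_{-b}\big)\,db=0\qquad\text{for all }a>0.
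\end{equation}

\textbf{Step 3: averaging.} Let $Y_\epsilon^\pm=\epsilon\int_0^\infty e^{-\epsilon b}c_{\pm b}\,db$. Integrating \eqref{trid} against $\epsilon^2e^{-\epsilon a}\,da$ gives $\tr(Y_\epsilon^+[F_0]Y_\epsilon^-)=0$. By von Neumann's mean ergodic theorem, $Y_\epsilon^+$ and $Y_\epsilon^-$ converge in $\|\cdot\|_2$, as $\epsilon\to0$, to the same invariant element $Y\in\mathcal M$, with $0\le Y\le1$. Hence $\tr(Y[F_0]Y)=0$.

By (i), the functional $G\mapsto\tr(Y[G]Y)$ is bounded for the $L^1$ norm. So it equals $\int G\mu\,dx$ for some $\mu\in L^\infty(\Omega')$, which does not depend on $v_2,\dots,v_m$. The states $v_2(t_0),\dots,v_m(t_0)$ are dense in $L^2(\Omega)$ by Lemma \ref{control}. Removing them one at a time from $\int F_0\mu=0$, we get $B(t_0)\mu=0$ in $\Omega$.

Suppose that $B(t_0,x_0)\ne0$. Choose $\psi\in C_c^\infty(\Omega)$ with $\psi\ge0$, supported where $B(t_0)\ne0$, and equal to $1$ near $x_0$. Then $\tr(Y[\psi]Y)=0$. Hence $P[\psi]=0$, where $P$ is the support projection of $Y$. Since $P$ is invariant, $\tr(c_b(1-P))$ does not depend on $b$. Averaging in $b$ shows that it equals $\tr(Y(1-P))=0$. Thus $c_b=c_bP$, and
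\begin{equation}\label{zero}
c_b[\psi]=0\qquad\text{for all }b .
\end{equation}

\textbf{Step 4: a contradiction.} Write $y_0-x_0=b\theta_0$ with $|\theta_0|=1$ and $b>0$. Take $\varphi\in C_c^\infty(B(x_0,\delta))$ of $L^2$ norm one, with $\delta$ small. Consider the functions $\varphi_k=\varphi e^{ik\cdot x}$, where $k\in\mathbb Z^n$ and $|2hk-\theta_0|\le\delta$. There are at least $c'h^{-n}$ of them, with $c'>0$.

Since $(H-|k|^2)\varphi_k=O(h^{-1})$ and $|k|^2\le h^{-2}/2$, we have $\Pi\varphi_k=\varphi_k+O(h)$. Also $\psi\varphi_k=\varphi_k$. By Lemma \ref{pk}(i) for the coefficients frozen at $t_0$, we have $\chi Z_b\varphi_k=Z_b\varphi_k+O(h)$. So the operator $X=\Pi\chi\Pi Z_b\Pi\psi\Pi$ satisfies $\|X\varphi_k\|=1+O(h)$. Bessel's inequality for Fourier series gives $\sum_k\|X\varphi_k\|^2\le C\|X\|_{\rm HS}^2$. Therefore $\|c_b[\psi]\|_2>0$, which contradicts \eqref{zero}. This proves \eqref{claim}.
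\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor}}
Gauge equivalence implies equality of the maps, as noted in the introduction. Conversely, Theorem \ref{linthm} or Theorem \ref{convex} provides a gauge $g$ for the linear coefficients. Applying it preserves the relevant DN map, and it preserves the condition $B_{0\beta}=0$. The induction on $m$ is then closed by Proposition \ref{nl1} for Theorem \ref{thm1}, and by Proposition \ref{nl2} for Theorem \ref{thm2}.

In Corollary \ref{cor}, the field $\widetilde A=-i\overline g\nabla g$ is curl free and divergence free. So its components are harmonic in $x$. They vanish on $\Sigma$, hence $\widetilde A=0$. Then $g$ depends only on $t$, and it equals $1$ on $\Sigma^\sharp$. Thus $g\equiv1$. \qed

\appendix
\section{Unique continuation for the extended operator}\label{app}
We write $X=(s,x)$, $D=-i\nabla_X$, $D_s=-i\p_s$ and $D_t=-i\p_t$. Let $G=\operatorname{diag}(-1,1,\dots,1)$ and $p(\Xi)=\Xi\cdot G\Xi$, so that
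\[
L-\p_s^2=-(p(D)+D_t)+\mathsf a\cdot\nabla+\mathsf c .
\]
Fix an open interval $I\Subset(0,T)$.

\begin{lemma}\label{local}
Let $v$ be as in Proposition \ref{ucp}, and let $X_0\in(-s_0,s_0)\times\mathcal V$. Let $\Phi(X)$ be smooth, with $\Phi(X_0)=0$ and $p(\nabla\Phi(X_0))>0$. If $v=0$ in $I\times\{\Phi>0\}$ for $X$ near $X_0$, then $v=0$ in $I\times\mathcal U$ for some neighborhood $\mathcal U$ of $X_0$.
\end{lemma}
\begin{proof}
\textbf{Step 1: the weight.} Take $X_0=0$ and $\mathsf n=\nabla\Phi(0)$. Set
\[
\psi=\mathsf n\cdot X+\tfrac\lambda2(\mathsf n\cdot X)^2-\tfrac{C_1}2|X|^2.
\]
We fix $C_1$, independently of $\lambda>0$, so that $\psi\le-|X|^2$ on $\{\Phi\le0\}$ near $0$. Let $\psi''$ be the Hessian, and let $e_0$ be the unit vector in the $s$ direction. For $\epsilon>0$ put
\[
M=1-\epsilon\psi''e_0e_0^T,\qquad\mathsf H=M\psi'',\qquad C_2=(16C_1+17)(|\mathsf n|^2+3).
\]
The matrix $\mathsf H$ is symmetric. We have $G\mathsf n\cdot\psi''G\mathsf n=\lambda p(\mathsf n)^2-C_1|\mathsf n|^2$ and $\psi''\ge-C_1$. So we can fix $\lambda$ large, and then $\epsilon$ and $r<1$ small, such that
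\begin{gather*}
\mathsf H\ge-(C_1+1),\qquad|M\Xi|\le2|\Xi|,\qquad p(M\Xi)\ge\tfrac12|\Xi|^2-2(\Xi\cdot e_0)^2,\\
G\nabla\psi\cdot\mathsf HG\nabla\psi\ge C_2\quad\text{and}\quad|p(\nabla\psi)|\le|\mathsf n|^2+1\qquad\text{for }|X|\le3r .
\end{gather*}

\textbf{Step 2: a Carleman estimate.} Since $\psi$ is quadratic,
\begin{equation}\label{conj}
e^{-\epsilon D_s^2/2\tau}e^{\tau\psi}D=(MD+i\tau\nabla\psi)\,e^{-\epsilon D_s^2/2\tau}e^{\tau\psi}.
\end{equation}
Let $P_\tau=p(MD+i\tau\nabla\psi)+D_t$. Write $P_\tau=R+iJ$ with $R$ and $J$ symmetric. Then $R=p(MD)-\tau^2p(\nabla\psi)+D_t$. Both Weyl symbols are quadratic, so the commutator is given exactly by their Poisson bracket:
\[
i[R,J]=4\tau\,GMD\cdot\mathsf HGMD+4\tau^3\,G\nabla\psi\cdot\mathsf HG\nabla\psi .
\]
Let $w$ be of class $H^2$ in $X$, rapidly decreasing in $s$, and supported in $|x|\le r$. Suppose that its Fourier transform in $t$ is supported in $[-\tau^2,\tau^2]$. With $\mathcal E(w)=\|sw\|_{L^2(|s|>2r)}$, Step 1 gives
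\begin{align*}
\ip{i[R,J]w}{w}&\ge4C_2\tau^3\|w\|^2-16(C_1+1)\tau\|Dw\|^2-C\tau^3\mathcal E(w)^2,\\
\tfrac12\|Dw\|^2&\le\tau^{-2}\|Rw\|^2+(|\mathsf n|^2+3)\tau^2\|w\|^2+2\|D_sw\|^2+C\tau^2\mathcal E(w)^2 .
\end{align*}
Multiply the second inequality by $2(16C_1+17)\tau$ and combine it with the first. Since $\|P_\tau w\|^2\ge\|Rw\|^2+\ip{i[R,J]w}{w}$, we obtain, for large $\tau$,
\begin{equation}\label{C}
\tau\|Dw\|^2+\tau^3\|w\|^2\le\|P_\tau w\|^2+C_3\tau\|D_sw\|^2+C_3\tau^3\mathcal E(w)^2 .
\end{equation}

\textbf{Step 3: the Gevrey coefficients.} Multiply $\mathsf a$, $\mathsf c$ and $t-t_0$ by a Gevrey $2$ cutoff in $C_c^\infty(0,T)$ that equals $1$ on $I$. By (G), their Fourier transforms in $t$ are then $O(e^{-2c|\omega|^{1/2}})$ for some $c>0$, uniformly for $x\in\mathcal V\cap\overline\Omega$ and $t_0\in I$. The weight $m(\omega)=e^{-c|\omega|^{1/2}}$ satisfies $m(\omega)\le m(\omega')e^{c|\omega-\omega'|^{1/2}}$. By Young's inequality, multiplication by these three functions is bounded for the norm $\|m(D_t)\,\cdot\,\|$, on functions supported where $t\in I$ and $x\in\mathcal V\cap\overline\Omega$.

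\textbf{Step 4: application to $v$.} Fix $t_0\in I$. Let $\vartheta\in C_c^\infty(I)$ equal $1$ near $t_0$, and let $\chi\in C_c^\infty(\{|X|<r\})$ equal $1$ for $|X|\le r/2$. Set
\[
u=\vartheta\chi v,\qquad f=(L-\p_s^2)u,\qquad\Psi=\psi(X)-\kappa(t-t_0)^2,
\]
where $\kappa(t-t_0)^2\ge1$ on $\supp\vartheta'$. Then $\Psi\le0$ on $\supp u$, and $\Psi\le-r^2/4$ on $\supp f$.

Elliptic regularity in $x$, for functions with values in $H^{-2}(\R^2_{t,s})$, gives $u\in H^2_xH^{-2}_{t,s}$ and $f\in L^2_xH^{-2}_{t,s}$. Consequently, for every $\eta>0$,
\begin{equation}\label{sizes}
\|e^{\tau\Psi}u\|_{L^2}=O(1),\quad\|e^{\tau\Psi}u\|_{H^1_xH^{-2}_{t,s}}=O(e^{\eta\tau}),\quad\|e^{\tau\Psi}f\|_{L^2_xH^{-2}_{t,s}}=O(e^{-\tau r^2/5}).
\end{equation}
Let $\mathcal T=m(D_t)e^{-\epsilon D_s^2/2\tau}$ and $w=\mathcal Te^{\tau\Psi}u$. By \eqref{conj},
\[
P_\tau w=\mathcal Te^{\tau\Psi}\big(-f+2i\tau\kappa(t-t_0)u+\mathsf a\cdot\nabla u+\mathsf cu\big).
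\]
The coefficients do not depend on $s$. So Step 3 and \eqref{conj} give
\[
\|P_\tau w\|\le C_\kappa\big(\|Dw\|+\tau\|w\|+\tau\mathcal E(w)\big)+\|\mathcal Te^{\tau\Psi}f\| .
\]
Let $w_\flat=1_{|D_t|\le\tau^2}w$, and fix $\gamma>0$ with $C_3\gamma^2\le1/2$. By \eqref{sizes}, the quantities
\[
\|\mathcal Te^{\tau\Psi}f\|,\qquad\mathcal E(w),\qquad\|w-w_\flat\|_{L^2_tH^1_X},\qquad\|1_{|D_s|>\gamma\tau}D_sw\|
\]
are all $O(e^{-2\delta\tau})$, for some $\delta>0$ independent of $t_0$, $\vartheta$ and $\kappa$. For the second we use the Gaussian kernel of $e^{-\epsilon D_s^2/2\tau}$ at distance at least $r$. For the third we use $m\le e^{-c\tau/2}m^{1/2}$ on $|\omega|>\tau^2$. For the fourth we use the Gaussian multiplier itself.

The cutoff $1_{|D_t|\le\tau^2}$ commutes with $P_\tau$. Applying \eqref{C} to $w_\flat$ therefore yields
\[
\tau\|Dw\|^2+\tau^3\|w\|^2\le C_\kappa'\big(\|Dw\|^2+\tau^2\|w\|^2\big)+\tfrac12\tau^3\|w\|^2+O(e^{-2\delta\tau}).
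\]
Hence $\|w\|=O(e^{-\delta\tau})$ as $\tau\to\infty$.

\textbf{Step 5: conclusion.} We argue as in \cite{Ho}. Let $\phi$ be a Schwartz function with compactly supported Fourier transform, and put $F(z)=\int e^{z\Psi}u\overline\phi$. This function is entire, of exponential type, and bounded on the imaginary axis. Moreover $|F(\tau)|\le\|w\|\|\mathcal T^{-1}\phi\|=O(e^{-\delta\tau})$.

By the Phragm\'en--Lindel\"of principle, $e^{\delta z}F(z)$ is bounded for $\operatorname{Re}z\ge0$. By the Paley--Wiener theorem, the image under $\Psi$ of the measure $u\overline\phi\,dt\,dX$ is supported in $(-\infty,-\delta]$. Such $\phi$ are dense in $L^2$, so $u=0$ where $\Psi>-\delta$. Thus $v=0$ near $\{t_0\}\times\mathcal U$, where $\mathcal U=\{|X|<r/2,\ \psi>-\delta\}$ does not depend on $t_0\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ucp}]
After a rigid motion, $z=0$ and $x=\ell e_1$. Choose $\ell<\ell'<s_1<s_0$ with $[0,\ell'e_1]\subset\mathcal V$. For small $\delta,\eta>0$ let
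\[
\Phi_0(s,x_1,x')=\frac{x_1}{\ell'}+\Big(\frac{s^2}{s_1^2}+\frac{|x'|^2}{\delta^2}+\eta^2\Big)^{1/2}.
\]
Then $|\p_s\Phi_0|\le1/s_1<1/\ell'\le|\nabla_x\Phi_0|$. The set $\mathcal K=\{x_1\ge0,\ \Phi_0\le1\}$ is a compact subset of $(-s_0,s_0)\times\mathcal V$, and $v$ vanishes near its face $x_1=0$.

Let $\mathcal Z$ be the closed set of points that have no neighborhood $\mathcal U$ with $v=0$ in $I\times\mathcal U$. Suppose that $\mathcal Z\cap\mathcal K$ contains a point where $\Phi_0<1$. Then $\Phi_0$ attains its minimum over $\mathcal Z\cap\mathcal K$ at an interior point $X_0$ of $\mathcal K$. Lemma \ref{local} with $\Phi=\Phi_0(X_0)-\Phi_0$ gives $X_0\notin\mathcal Z$, a contradiction. So $v=0$ in $I\times\{x_1>0,\ \Phi_0<1\}$. Since $I$ is arbitrary and $\Phi_0(0,\ell e_1)=\ell/\ell'+\eta<1$, the proposition follows.
\end{proof}

\end{document}
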